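\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calE}{\mathcal E}
\newcommand{\calU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{A short construction of measurable entire functions\\ with dense orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C^d$ act freely on a standard probability space $X$, preserving the measure. Gl\"ucksam and Weiss proved that there is a measurable function on $X$ whose restriction to almost every orbit is an entire function with a dense set of translates. This answered a question of Dinh and Sibony. We give a short proof of their theorem, for every $d$ and every free action, from Rokhlin's lemma and Runge's theorem in one variable. It needs no polynomial convexity, and the towers it uses need not be nested.
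\end{abstract}

\section*{Introduction}

Write $\calE$ for the space of entire functions on $\C^d$, with locally uniform convergence, and $T_zf=f(z+\cdot)$ for the translates of $f\in\calE$. Let $\calU$ be the $G_\delta$ set of functions whose translates are dense in $\calE$. For $d=1$ the first member of $\calU$ was found by Birkhoff \cite{B}. Weiss \cite{W} showed that every free probability preserving action of $\C$ carries a measurable function which is entire and non-constant along almost every orbit. This gave non-trivial translation invariant probability measures on $\calE$, and Dinh and Sibony \cite{DS} asked whether such a measure can give full mass to $\calU$. Gl\"ucksam and Weiss \cite{GW} showed that it can. They first treated solenoids, and then proved that \emph{every} free probability preserving action of $\C^d$ carries a measurable function which lies in $\calU$ along almost every orbit.

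Their function is a limit of functions defined on nested Rokhlin towers. Each cube of the $n$-th tower contains irregularly placed cubes of the previous tower, and the functions already built on these have to be approximated by a single polynomial. When $d>1$ this is a serious obstacle. It is overcome in \cite[Section 4]{GW} by cutting the small cubes until Kallin's lemma shows that the union of the pieces is polynomially convex, so that the Oka--Weil theorem applies. Density of the orbits then requires following a sub-cube through all later cuts, and measurability requires the fine partitions of \cite{G}. Duckworth and Slutsky \cite{DuS}, who construct measurable entire functions that separate points, recast this geometric step as the existence of a polynomially convex toast, with the same cuts. We know of no other proof for general actions in several variables.

The purpose of this note is to show that the obstacle can be avoided. Our $n$-th approximation assigns an entire function to every point of the space. We divide each cube of the $n$-th tower into a regular grid of cells, much \emph{smaller} than the cubes of the previous tower. On each cell we approximate the entire function which the previous stage assigned to its centre. Most cells lie well inside a cube of the previous tower, and the Borel--Cantelli lemma disposes of the rest. Thus we only ever approximate on a regular grid, where a product of one-variable Runge polynomials does the job. To obtain dense orbits we insert the $n$-th polynomial of a dense sequence on a sparse sublattice of cells.

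The scheme of towers, approximation and Borel--Cantelli is that of \cite{W}. Grids with corridors, and the insertion of one new polynomial at each stage, come from \cite{GW}. For measurability we use the fact that approximation is an open condition, as Slutsky, Sodin and Wennman do in \cite{SSW}. What we add is the sampling at the centres of a fine grid, and the periodic insertion at an intermediate scale.

Section 1 recalls Rokhlin's lemma and Section 2 proves the approximation lemma. The theorem is proved in Section 3, and Section 4 deduces the statements about invariant measures and solenoids.

\section{Free actions and their towers}

We identify $\C^d$ with $\R^{2d}$ and write $m$ for Lebesgue measure and $|z|_\infty$ for the maximum norm of $\R^{2d}$. For $r>0$ and $f\in\calE$ put
$$
Q(r)=[-r,r)^{2d},\qquad \|f\|_r=\max_{|z|_\infty\le r}|f(z)|.
$$
Note that $\|T_wf\|_r\le\|f\|_{r+|w|_\infty}$.

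Let $(X,\mu)$ be a standard probability space with a measure preserving action of $\C^d$, also denoted by $T$. The action is \textbf{free} if almost every point has a trivial stabilizer. As usual we discard an invariant null set and assume that $(z,x)\mapsto T_zx$ is Borel (see \cite{R}) and that all stabilizers are trivial. Ergodicity is not assumed. The following term is taken from \cite{GW}.

\begin{defn}
A measurable function $F:X\to\C$ is \textbf{measurably entire dense} if, for almost every $x$, the function $F_x(z)=F(T_zx)$ belongs to $\calU$.
\end{defn}

Such an $F$ is not almost everywhere constant, since otherwise almost every $F_x$ would be constant by Fubini's theorem.

For $A\subset\C^d$ and $B\subset X$ write $T_AB=\{T_zb: z\in A,\ b\in B\}$. We use the classical Rokhlin lemma \cite[Theorem 1]{L}. For the formulation with a Borel base see \cite[Theorem 6.1]{S}.

\begin{lem}[Rokhlin's lemma]\label{lem:rokhlin}
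Let $T$ be free and let $r,\eps>0$. There is a Borel set $B\subset X$ such that $(z,b)\mapsto T_zb$ is injective on $Q(r)\times B$ and $\mu(T_{Q(r)}B)>1-\eps$.
\end{lem}

The set $T_{Q(r)}B$ is called a \textbf{tower}. By the Lusin--Souslin theorem \cite[Section 15.A]{K} it is Borel, and the coordinates $z$ and $b$ are Borel functions on it. The measure $A\mapsto\mu(T_AB)$ on $Q(r)$ gives equal mass to dyadic sub-cubes of equal size, because $\mu$ is invariant. It is therefore a multiple of $m$, and
\begin{equation}\label{eq:volume}
\mu(T_AB)\le \frac{m(A)}{m(Q(r))}\qquad\text{for every Borel set }A\subset Q(r).
\end{equation}

\section{Approximation on a grid}

Our one approximation tool is a theorem about functions of a single variable.

\begin{thm}[Runge]
A function holomorphic near a compact set $K\subset\C$ with $\C\setminus K$ connected is a uniform limit of polynomials on $K$.
\end{thm}

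Fix a list $p_1,p_2,\dots$ of all polynomials on $\C^d$ with coefficients in $\Q+i\Q$. By Taylor expansion, every element of $\calE$ is the limit of a subsequence of this list.

The next lemma also follows from \cite[Proposition 3.3]{GW} and the Oka--Weil theorem. We prove it directly by the familiar device of multiplying functions of one variable. More general results on unions of products can be found in \cite[Section 5]{FGMN}.

\begin{lem}\label{lem:grid}
Let $r>1$ and $\eps>0$. Let $\Lambda\subset 2r\Z^{2d}$ be finite, and let $g_\lambda\in\calE$ be given for each $\lambda\in\Lambda$. Then some polynomial $P$ in the list satisfies
$$
\|T_\lambda P-g_\lambda\|_{r-1}<\eps\qquad\text{for all }\lambda\in\Lambda.
$$
\end{lem}

\begin{proof}
Let $K\subset\C$ be the square $[1-r,r-1]^2$. Let $D\subset 2r(\Z+i\Z)$ be the finite set of non-zero differences $\lambda'_j-\lambda_j$ of complex coordinates, where $\lambda,\lambda'\in\Lambda$ and $1\le j\le d$. The squares $K$ and $c+K$, $c\in D$, are pairwise disjoint, and their union has connected complement. By Runge's theorem there are polynomials $u_k$ of one variable which tend to $1$ uniformly on $K$ and to $0$ uniformly on $D+K$. Put
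$$
h_k(z)=\sum_{\lambda\in\Lambda}g_\lambda(z-\lambda)\prod_{j=1}^d u_k(z_j-\lambda_j).
$$
Fix $\lambda'\in\Lambda$. On the cube $\lambda'+K^d$ the factor $u_k(z_j-\lambda_j)$ tends uniformly to $1$ if $\lambda_j=\lambda'_j$, and to $0$ otherwise. Only the term $\lambda=\lambda'$ survives in the limit, so $\|T_{\lambda'}h_k-g_{\lambda'}\|_{r-1}\to0$. Hence the required inequalities define a non-empty open subset of $\calE$, and this set contains a member of the list.
\end{proof}

\section{The construction}

\begin{thm}[{Gl\"ucksam--Weiss \cite[Theorem 5.6]{GW}}]\label{thm:main}
Let $d\ge1$. Every free measure preserving action of $\C^d$ on a standard probability space $(X,\mu)$ admits a measurably entire dense function.
\end{thm}

\begin{proof}
Put $r_n=3^{n^2}$ and $s_n=3^{n^2+n}$, so that
$$
\frac{s_{n-1}}{r_n}=\frac{r_n}{s_n}=3^{-n}\qquad(n\ge1).
$$
The cube $S_n=Q(s_{n+1})$ is tiled by translates of $Q(s_n)$, which we call \textbf{blocks}. Each block is tiled by translates of $Q(r_n)$, which we call \textbf{cells}. Since the ratios of the sides are odd integers, the centres of the cells and of the blocks form the sets
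$$
\Lambda_n=S_n\cap 2r_n\Z^{2d}\qquad\text{and}\qquad M_n=S_n\cap 2s_n\Z^{2d}\subset\Lambda_n
$$
respectively. For each $n\ge1$ separately, use Lemma \ref{lem:rokhlin} to choose a tower $T_{S_n}B_n$ of measure greater than $1-3^{-n}$.

\medskip\noindent\textbf{Step 1: The approximations.}
We define Borel maps $\Phi_n:X\to\calE$, starting from $\Phi_0=0$. Given $\Phi_{n-1}$ and $b\in B_n$, let $P_{n,b}$ be the first polynomial in the list such that
\begin{align}
\|T_\lambda P_{n,b}-\Phi_{n-1}(T_\lambda b)\|_{r_n-1}&<2^{-n}\qquad\text{for }\lambda\in\Lambda_n\setminus M_n,\label{eq:copy}\\
\|T_\lambda P_{n,b}-p_n\|_{r_n-1}&<2^{-n}\qquad\text{for }\lambda\in M_n.\label{eq:insert}
\end{align}
It exists by Lemma \ref{lem:grid}. Set
$$
\Phi_n(T_zb)=T_zP_{n,b}\qquad(z\in S_n,\ b\in B_n),
$$
and $\Phi_n=0$ off the tower. The points $b$ for which a given polynomial satisfies \eqref{eq:copy} and \eqref{eq:insert} form a Borel set. Hence $b\mapsto P_{n,b}$ is Borel, and so is $\Phi_n$. Finally, define a Borel function on $X$ by
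$$
F(x)=\lim_{n\to\infty}\Phi_n(x)(0)
$$
where this limit exists, and by $F(x)=0$ elsewhere.

\medskip\noindent\textbf{Step 2: The good points.}
Let $X_n$ be the set of points $T_zb$, with $b\in B_n$ and $z\in S_n$, for which
\begin{itemize}
\item[(i)] $|z|_\infty<s_{n+1}-r_{n+1}$, and
\item[(ii)] $|z-\lambda|_\infty<r_n-3s_{n-1}$ for some $\lambda\in\Lambda_n\setminus M_n$.
\end{itemize}
Shrinking a cube by a factor $1-t$ removes at most a fraction $2dt$ of its volume. So (i) excludes at most a fraction $2d\cdot3^{-n-1}$ of $S_n$. Condition (ii) excludes the cells centred in $M_n$, which make up a fraction $3^{-2dn}$ of $S_n$, and at most a fraction $2d\cdot 3^{1-n}$ of every other cell. By \eqref{eq:volume},
$$
\mu(X\setminus X_n)\le 3^{-n}+2d\cdot3^{-n-1}+3^{-2dn}+2d\cdot3^{1-n}.
$$
This is summable. By the Borel--Cantelli lemma, for almost every $x$ there is an $N$ such that $x\in X_n$ for all $n\ge N$. We fix such $x$ and $N$, and show that $F_x\in\calU$.

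\medskip\noindent\textbf{Step 3: $F_x$ is entire.}
If $z$ satisfies (i) and $|w|_\infty\le r_{n+1}$, then $z+w\in S_n$. The definition of $\Phi_n$ therefore gives
\begin{equation}\label{eq:equivariant}
\Phi_n(T_wx)=T_w\Phi_n(x)\qquad(n\ge N,\ |w|_\infty\le r_{n+1}).
\end{equation}
Let $n>N$. By (ii) we can write $x=T_{\lambda+w}b$ with $b\in B_n$, $\lambda\in\Lambda_n\setminus M_n$ and $|w|_\infty<r_n-3s_{n-1}$. Then $T_\lambda b=T_{-w}x$, and \eqref{eq:equivariant} at stage $n-1$ gives $\Phi_{n-1}(T_\lambda b)=T_{-w}\Phi_{n-1}(x)$. Thus
$$
\Phi_n(x)-\Phi_{n-1}(x)=T_w\bigl(T_\lambda P_{n,b}-\Phi_{n-1}(T_\lambda b)\bigr).
$$
Since $2s_{n-1}+|w|_\infty\le r_n-1$, it follows from \eqref{eq:copy} that $\|\Phi_n(x)-\Phi_{n-1}(x)\|_{2s_{n-1}}<2^{-n}$. So $\Phi_n(x)$ converges locally uniformly to some $f\in\calE$, and
\begin{equation}\label{eq:tail}
\|f-\Phi_n(x)\|_{2s_n}\le2^{-n}\qquad(n\ge N).
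\end{equation}
For any $w\in\C^d$ and all large $n$, \eqref{eq:equivariant} gives $\Phi_n(T_wx)(0)=\Phi_n(x)(w)$, which tends to $f(w)$. Hence $F_x=f$ on all of $\C^d$.

\medskip\noindent\textbf{Step 4: The orbit of $F_x$ is dense.}
Let $n\ge N$ and write $x=T_zb$ with $b\in B_n$ and $z\in S_n$. Let $\lambda\in M_n$ be the centre of the block containing $z$, and put $v_n=\lambda-z$. Then $|v_n|_\infty\le s_n$ and $T_{v_n}\Phi_n(x)=T_\lambda P_{n,b}$. As $r_n\le s_n$, \eqref{eq:tail} and \eqref{eq:insert} give
$$
\|T_{v_n}f-p_n\|_{r_n-1}\le\|f-\Phi_n(x)\|_{2s_n}+\|T_\lambda P_{n,b}-p_n\|_{r_n-1}<2^{1-n}.
$$
So $T_{v_n}f-p_n\to0$ in $\calE$. Every entire function is the limit of a subsequence of $(p_n)$, and hence of a sequence of translates of $f=F_x$.
\end{proof}

\section{Solenoids and invariant measures}

Let $F$ be the function just constructed. On a Borel set of full measure the map $x\mapsto F_x$ is the limit of the Borel maps $\Phi_n$, and by definition $F_{T_zx}=T_zF_x$. The image of $\mu$ under this map is therefore a translation invariant probability measure on $\calE$ which gives full mass to $\calU$. If $\mu$ is ergodic then so is its image.

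Now let $R_1<R_2<\cdots$ be positive integers, each dividing the next. The associated \textbf{solenoid} is the inverse limit of the tori $\C^d/R_n\Z^{2d}$. The natural homomorphism from $\C^d$ into this compact group is injective, because $\bigcap_nR_n\Z^{2d}=\{0\}$. Its image is dense, because it projects onto each torus. So $\C^d$ acts freely on the solenoid by translations, and Haar measure is invariant and ergodic. Theorem \ref{thm:main} applies, and we recover Theorems 2.3 and 3.4 of \cite{GW}, which answer the question of Dinh and Sibony.

\begin{cor}
For every $d\ge1$, each solenoid as above carries a measurably entire dense function $F$. The image of Haar measure under $x\mapsto F_x$ is an ergodic translation invariant probability measure $\nu$ on $\calE$ with $\nu(\calU)=1$.
\end{cor}

\end{document}
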